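\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\TT{\mathcal T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

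\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Hyperk\"ahler varieties and sheaves on a cubic fourfold]{On hyperk\"ahler varieties as moduli spaces of sheaves on a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinder and Soldatenkov proved that the Lehn--Lehn--Sorger--van Straten eightfold is birational to a component of a Gieseker moduli space of sheaves on the cubic fourfold, compatibly with the symplectic forms. We extend this to the Bridgeland moduli spaces of all dimensions in the Kuznetsov component of every smooth cubic fourfold.

For the classes that exist on all cubic fourfolds the description is explicit, and the general sheaf is a slope-stable vector bundle as soon as its rank exceeds three.
\end{abstract}

\maketitle
\tableofcontents

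\section{Introduction}

Let $Y\subset\bbP^5$ be an arbitrary smooth complex cubic fourfold. Its Kuznetsov component $\AA_Y=\langle\OO_Y,\OO_Y(1),\OO_Y(2)\rangle^\perp$ carries a distinguished connected family $\Stab^\dagger$ of Bridgeland stability conditions \cite{BLMS,BLMNPS}. Let $v$ be a numerical class in $\AA_Y$ and put $v^2=-\chi(v,v)$. We assume throughout that either $v^2>0$, or $v$ is primitive and $v^2=0$, and that $\sigma\in\Stab^\dagger$ is $v$-generic.

The moduli space $M_\sigma(v)$ is then an irreducible projective variety of dimension $v^2+2$ with a symplectic form, and stable objects are dense in it. For primitive $v$ it is a hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$ type \cite[Theorem 29.2]{BLMNPS}. Otherwise it has a symplectic resolution of type OG10 \cite{LPZ2}, or it is a singular irreducible symplectic variety with factorial terminal singularities \cite{Sa}. In every case its smooth projective models have Kodaira dimension zero, $h^{1,0}=0$ and $h^{2,0}=1$.

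If $Y$ contains no plane, one of these spaces is the eightfold of \cite{LLSvS}, see \cite{LPZ1}. Shinder and Soldatenkov \cite{SS} showed that the eightfold is birational to a component of the Gieseker moduli space of rank three sheaves on $Y$, and that its symplectic form is the one defined by Kuznetsov and Markushevich \cite{KM}. Our main result gives such a description for all $v$ and all $Y$.

\medskip
{\bf Theorem \ref{thm_main}.}
{\it The variety $M_\sigma(v)$ is birational to an irreducible component $\MM$ of a moduli space of Gieseker semistable sheaves on $Y$. The general point of $\MM$ is a reflexive sheaf in $\AA_Y$, and the symplectic form corresponds, up to a scalar, to the Kuznetsov--Markushevich form.

The general sheaf is slope-stable, except possibly when $\AA_Y\simeq\Db(T)$ for a K3 surface $T$ and $M_\sigma(v)$ is birational to $T^{[n]}$ with $2\le n\le n_0(Y)$. In that case it is slope-stable or a direct sum of $n$ slope-stable sheaves.}
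\medskip

So for a given $Y$ at most finitely many birational types may need strictly semistable sheaves. We do not know whether any of them really does.

To our knowledge, earlier results of this kind treat individual classes. The variety of lines is described by rank three sheaves in \cite{KM}, and the K3 surface of a general cubic containing a plane by rank four bundles in \cite{LMS}. Lahoz, Lehn, Macr\`i and Stellari \cite{LLMS} identified the component of \cite{SS} with the blow-up of the eightfold along $Y$, and found a second model consisting of rank six bundles. The tenfold of type OG10 is related to sheaves on hyperplane sections in \cite{LPZ2}, and a $26$-dimensional family of Ulrich bundles is constructed in \cite{FK}.

In Theorem \ref{thm_main} the class of the sheaves may differ from $v$. We can be explicit on the lattice $A_2$ of classes whose Chern character is a polynomial in the hyperplane class $H$. These classes exist on every cubic and give the locally complete families of \cite{BLMNPS}. Every non-zero class in $A_2$ is taken to the range below by an autoequivalence of $\AA_Y$, possibly followed by duality.

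\medskip
{\bf Theorem \ref{thm_A2}.}
{\it Let $r>0$ be divisible by $3$, let $c$ be an integer with $-\frac12\le c/r\le-\frac13$, and let $v\in A_2$ have rank $r$ and first Chern class $cH$. The Gieseker moduli space of class $v$ has a component $\MM_v$ of dimension $2+\frac23(r^2+3rc+3c^2)$ whose general point is a slope-stable sheaf in $\AA_Y$, locally free if $r>3$. If $v$ is primitive or $Y$ is very general, then $\MM_v$ is birational to $M_\sigma(v)$ for a suitable $v$-generic $\sigma$.}
\medskip

The pairs $(r,c)=(3,-1)$ and $(6,-3)$ correspond to the variety of lines and to the eightfold. The next dimensions are $10,16,20,26$.

The proofs use the Gepner stability condition on $\AA_Y$, constructed by Aravena, Liu and Tevelev \cite{ALT} and by Wu \cite{Wu}. Take a general stable object and restrict it to a hyperplane section. If the restriction is semistable, we show that the object is a slope-stable sheaf, up to a symmetry of $\AA_Y$. If it is not, we perform an elementary modification, as in the restriction theorems of Bogomolov and Langer \cite[\S7.3]{HL}, \cite{La}. The main point is that this lowers the mass and preserves the birational type of the family, so the process terminates.

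\section{Hyperplane sections and sheaves on a cubic fourfold}

\subsection{Restriction and stability conditions}

Fix a smooth hyperplane section $j\colon X\hookrightarrow Y$ and put $\AA_X=\langle\OO_X,\OO_X(1)\rangle^\perp$. All functors are derived, and the fibre of a morphism is its cone shifted by $-1$. On both varieties $\rho$ denotes the right adjoint of the inclusion of the Kuznetsov component. The functor $E\mapsto\rho(E(-1))$ is an autoequivalence, and we denote its inverse by $\tau$. We have $\tau^3\simeq[2]$, and the Serre functors of $\AA_Y$ and $\AA_X$ are $[2]$ and $\tau[1]$, see \cite{K}. The duality $\bbD E=E^\vee(-1)$ preserves both categories, and $\bbD\tau\simeq\tau^{-1}\bbD$.

For an object $E$ of rank $r$ with $c_1(E)=cH$ put
$$
z(E)=\tfrac r2+i\sqrt3\left(c+\tfrac r2\right)\in\bbZ[e^{\pi i/3}],\qquad |z(E)|^2=r^2+3rc+3c^2 .
$$
If $r>0$ and $\mu=c/r$, the argument of $z(E)$ is $\pi\phi_\mu$, where $|\phi_\mu|<\frac12$ and $\tan\pi\phi_\mu=\sqrt3(2\mu+1)$. The slopes $-\frac23,-\frac12,-\frac13$ give $\phi_\mu=-\frac16,0,\frac16$.

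The Hilbert polynomial of $E\in\AA_Y$ vanishes at $0,-1,-2$, so it equals $\frac18t(t+1)(t+2)(rt+3r+4c)$. Hence $\tau^{-1}$ acts by $(r,c)\mapsto(r+3c,-r-2c)$, and
$$
z(\tau E)=e^{2\pi i/3}z(E),\qquad z(\bbD E)=\overline{z(E)}.
$$
The numerical lattice of $\AA_Y$ is even, and $z$ identifies $A_2$ with the pairs $(r,c)$ such that $3\mid r$, see \cite[\S2]{AT}. The kernel of $z$ is $A_2^\perp$. It consists of classes with Chern character in $H^4_{\rm prim}(Y)$, so it is negative definite and $\tau$ acts trivially on it. Thus
\begin{equation}\label{eqn_square}
v^2\le\tfrac23|z(v)|^2,\quad\text{with equality for }v\in A_2 .
\end{equation}
The numerical lattice of $\AA_X$ is identified by $z$ with $\bbZ[e^{\pi i/3}]$, and there $\chi(u,u)=-|z(u)|^2$.

\begin{lemma}\label{lem_functors}
The functor $j^*\colon\AA_Y\to\AA_X$ and its right adjoint $\Phi=\rho j_*$ commute with $\tau$. There are functorial triangles
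\begin{equation}\label{eqn_triangles}
\tau^{-1}E\to E\to\Phi j^*E,\qquad \tau^{-1}F[1]\to j^*\Phi F\to F .
\end{equation}
The first arrow of the second triangle induces an isomorphism
\begin{equation}\label{eqn_adj}
\RHom(\Phi F,E[1])\simeq\RHom(\tau^{-1}F,j^*E).
\end{equation}
Moreover $z(\Phi F)=\sqrt3\,e^{\pi i/6}z(F)$.
\end{lemma}
\begin{proof}
The objects $E(-1)$ and $j_*F$ are left orthogonal to $\OO_Y(-3)$ and $\OO_Y(-2)$. So they differ from their projections by objects of $\langle\OO_Y(-1)\rangle$. This gives $j^*\tau^{-1}\simeq\tau^{-1}j^*$ and $j^*\Phi\simeq\rho j^*j_*$. Applying $\rho$ to the triangles $E(-1)\to E\to j_*j^*E$ and $F(-1)[1]\to j^*j_*F\to F$ yields (\ref{eqn_triangles}). In particular the twist and the cotwist of $j^*$ are equivalences, which implies (\ref{eqn_adj}) by \cite[Theorem 1.1]{AL}. The last formula holds for $F=j^*E$ by (\ref{eqn_triangles}), and such classes span a sublattice of finite index.
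\end{proof}

By \cite[Theorem 1.2 and Corollary 1.3]{ALT} there is a numerical stability condition on $\AA_Y$ whose slicing $\PP$ satisfies
\begin{equation}\label{eqn_gepner}
\tau\PP(\phi)=\PP(\phi+\tfrac23),
\end{equation}
whose central charge is multiplied by $e^{2\pi i/3}$ under $\tau$, and for which semistability is open in families. Such a central charge is proportional to $z$, and we rescale it to be $z$. From now on (semi)stability in $\AA_Y$ refers to $\PP$. We do not need to know that it lies in $\Stab^\dagger$. The mass $m(E)$ is the sum of $|z|$ over the Harder--Narasimhan factors of $E$.

Let $\PP_X$ be the stability condition of \cite{BLMS} on $\AA_X$, normalized as in Appendix \ref{appendix} to have central charge $z$. It is Serre-invariant \cite[Corollary 5.5]{PY}, and all numerical Serre-invariant stability conditions form one $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-orbit \cite[Theorem 3.2]{FP}. So up to an even shift it is the only one with central charge $z$.

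\begin{lemma}\label{lem_induced}
After an even shift of $\PP$, an object $F\in\AA_X$ lies in $\PP_X[a,b]$ if and only if $\Phi F\in\PP[a+\frac16,b+\frac16]$.
\end{lemma}
\begin{proof}
Extend $\Phi$ to the cocomplete categories of quasi-coherent complexes generated by $\AA_X$ and $\AA_Y$. By \cite[Theorem 2.1.2]{Po}, a t-structure on $\AA_Y$ pulls back along $\Phi$ to a t-structure on $\AA_X$ under three conditions: $\Phi j^*$ is right t-exact; $\Phi F=0$ only if $F=0$; and $\Phi F\in\AA_Y$ only if $F\in\AA_X$.

The first holds for each aisle $\PP(>\theta)$ by (\ref{eqn_triangles}), since $\tau^{-1}[1]$ raises phases by $\frac13$. For the other two, consider the triangle $\Phi F\to j_*F\to W\otimes\OO_Y(-1)$, where $W$ is a complex of vector spaces. Its stalk at the generic point of $Y$ shows that $W=0$ if $\Phi F=0$, and that $W$ is finite-dimensional if $\Phi F\in\AA_Y$. Then $j_*F$ is zero, respectively bounded and coherent.

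Therefore the categories $\Phi^{-1}\PP(\phi+\frac16)$ form a stability condition with central charge $z$, and $\Phi$ preserves Harder--Narasimhan filtrations. This stability condition satisfies (\ref{eqn_gepner}), so it is Serre-invariant and is an even shift of $\PP_X$.
\end{proof}

A priori the even shift depends on $X$. This will not matter.

\begin{lemma}\label{lem_restriction}
(1) If $E\in\PP(\phi)$, then $j^*E\in\PP_X[\phi-\frac16,\phi+\frac16]$.

(2) If $E\in\AA_Y$ and $j^*E\in\PP_X(\phi)$, then $E\in\PP(\phi)$.

(3) Up to an even shift, $\PP$ is the only stability condition with central charge $z$ that satisfies (\ref{eqn_gepner}). In particular $\bbD$ preserves stability.
\end{lemma}
\begin{proof}
{\it (1)} By (\ref{eqn_triangles}) we have $\Phi j^*E\in\PP[\phi,\phi+\frac13]$. Apply Lemma \ref{lem_induced}.

{\it (2)} Suppose that $j^*E\in\PP_X[a,b]$, and let $\phi^\pm$ be the extreme phases of $E$. The first triangle in (\ref{eqn_triangles}) gives $\phi^+\le\max(\phi^+-\frac23,b+\frac16)$ and $\phi^--\frac23\ge\min(a-\frac56,\phi^-)$. Hence
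\begin{equation}\label{eqn_rough}
E\in\PP[a-\tfrac16,b+\tfrac16].
\end{equation}
Now let $a=b=\phi$, and take the triangle $A\to E\to B$ with $A\in\PP(\phi,\phi+\frac16]$ and $B\in\PP[\phi-\frac16,\phi]$. By (1) it restricts to a short exact sequence in $\PP_X(\phi-\frac12,\phi+\frac12]$. Since $z(j^*A)=z(A)$, the semistability of $j^*E$ forces $A=0$. As $z(E)$ has phase $\phi$, we get $E\in\PP(\phi)$.

{\it (3)} Let $\PP'$ be another one, normalized as in Lemma \ref{lem_induced}. By (1) and (\ref{eqn_rough}) we have $\PP(\phi)\subset\PP'[\phi-\frac13,\phi+\frac13]$. Two stability conditions with the same central charge at distance less than one coincide \cite[Lemma 6.4]{Br}. For the last claim take $\PP'(\phi)=\bbD\PP(-\phi)$.
\end{proof}

\subsection{Objects with semistable restriction}

For $y\in Y$ put $P_y=\rho(\OO_y)[-1]$. Up to $\tau$ and a shift, these are the objects that embed $Y$ into the eightfold in \cite{LLMS,LPZ1}.

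\begin{lemma}\label{lem_point}
If $y\notin X$, then $P_y$ is stable of phase $0$.
\end{lemma}
\begin{proof}
Take the Koszul complex on $Y$ of the five linear forms vanishing at $y$, twisted by $\OO_Y(2)$. Its cohomology is $\OO_y$ in degrees $-1$ and $0$. Let $L=[\OO_Y^{10}\to\OO_Y(1)^5\to\OO_Y(2)]$ be its part in degrees $\ge-2$. The fibre of $L\to\OO_y$ lies in $\AA_Y$, and it maps to $\OO_y[1]$ with cone in $\langle\OO_Y(-3),\OO_Y(-2),\OO_Y(-1)\rangle$. So this fibre is $P_y[2]$, and $j^*P_y=\Omega^2_{\bbP^4}(2)|_X$.

The bundle $\Omega_{\bbP^4}(1)|_X$ is slope-stable, because it is a saturated subsheaf of $\OO_X^5$ with $c=-1$ and no sections. Hence its exterior square is polystable. The resolution $L$ shows that $\Ext^1_{\bbP^4}(\Omega^2,\Omega^2(-3))=0$, so $j^*P_y$ has only scalar endomorphisms. It is therefore slope-stable of slope $-\frac12$, and it is stable in $\PP_X(0)$ by Proposition \ref{prop_threefold}. By Lemma \ref{lem_restriction} we have $P_y\in\PP(0)$. A non-zero proper subobject in $\PP(0)$ would restrict to one in $\PP_X(-\frac12,\frac12]$ of phase $0$, which is impossible.
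\end{proof}

\begin{prop}\label{prop_sheaf}
Let $E\in\AA_Y$ be stable of phase $\phi\in[0,\frac16]$ and not isomorphic to any $P_y$. If $j^*E$ is semistable, then $E$ is a slope-stable reflexive sheaf.
\end{prop}
\begin{proof}
For any sheaf $F\in\AA_X$, induction on $t$ with the Koszul complex of $\OO_X(1)$ gives
\begin{equation}\label{eqn_vanishing}
H^i(X,F(t))=0\quad\text{for }i\le1,\ t\le0,\quad\text{and for }i\ge2,\ t\ge-1 .
\end{equation}

{\it Step 1.} We show that $E$ is a reflexive sheaf. By Proposition \ref{prop_threefold}, $F=j^*E$ is a slope-semistable reflexive sheaf. So the sheaves $\HH^i(E)$ with $i\ne0$ vanish near $X$. The triangles $E(t-1)\to E(t)\to j_*F(t)$ and (\ref{eqn_vanishing}) give $H^i(E(t))=0$ for $i\le2$, $t\le0$, and for $i\ge2$, $t\ge0$. By Serre vanishing and Serre duality, $E$ and $E^\vee$ have no cohomology sheaves in degrees $\ge2$. Thus $E$ is a complex of vector bundles in degrees $-1,0,1$.

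The sheaf $\HH^{-1}(E)$ is torsion-free and vanishes near $X$, so it is zero. If $\HH^1(E)\ne0$, there is a non-zero map $E\to\OO_y[-1]$ with $y\notin X$, and hence a non-zero map $E\to P_y$. Since $\phi\ge0$, Lemma \ref{lem_point} gives $E\simeq P_y$, which we excluded. So $E$ is a sheaf of homological dimension at most one. The locus where it is not locally free meets $X$ in a finite set, hence has codimension at least three. Therefore $E$ is reflexive.

{\it Step 2.} Suppose that $0\to G\to E\to Q\to0$ is a sequence of non-zero torsion-free sheaves with $\mu(Q)\le\mu(E)$. Let $X'$ be a general hyperplane section. By openness $E|_{X'}$ is slope-semistable, so $\mu(Q)=\mu(E)$. By Proposition \ref{prop_threefold} the sheaves $G|_{X'}$ and $Q|_{X'}$ are reflexive and lie in $\PP_{X'}(\phi)$. In particular, if $N$ is the reflexive hull of $Q$, then $N/Q$ has finite support.

Let $-2\le t\le0$. For $i\le1$ the group $H^i(N(t))$ is a quotient of $H^i(N(s))$ with $s\ll0$ by (\ref{eqn_vanishing}), so it vanishes. For $i\ge2$ we have $H^i(N(t))=H^i(Q(t))=H^{i+1}(G(t))$. This injects into $H^{i+1}(G(s))$ with $s\gg0$, so it vanishes too. Thus $N\in\AA_Y$. By Lemma \ref{lem_restriction}(2) for $X'$, the object $N$ is semistable of the same phase as $E$. As $E$ is stable, the non-zero map $E\to N$ is injective in $\PP(\phi)$. This contradicts $|z(N)|<|z(E)|$.
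\end{proof}

\subsection{Elementary modifications}

Let $E\in\PP(\phi)$ be non-zero, and suppose that we are given a triangle
\begin{equation}\label{eqn_GQ}
G\to j^*E\to Q,\qquad G\in\PP_X[\phi,\phi+\tfrac16],\quad Q\in\PP_X[\phi-\tfrac16,\phi].
\end{equation}
Define $E'$ as the fibre of the adjoint map $E\to\Phi Q$. This map factors through $\Phi j^*E$, so we obtain two triangles
\begin{equation}\label{eqn_modification}
E'\to E\to\Phi Q,\qquad \tau^{-1}E\to E'\to\Phi G .
\end{equation}
If $j^*E$ is not semistable, its Harder--Narasimhan filtration gives a triangle (\ref{eqn_GQ}) with $0\neq G\in\PP_X(\phi,\phi+\frac16]$. In this case we call $E'$ the {\it canonical modification} of $E$.

\begin{lemma}\label{lem_mass}
We have $E'\in\PP[\phi-\frac23,\phi]$ and $m(E')\le m(E)$. The canonical modification satisfies $m(E')\le m(E)-3/m(E)$.
\end{lemma}
\begin{proof}
The first triangle in (\ref{eqn_modification}) gives the upper bound on the phases, and the second gives the lower bound. The linear function $\lambda(u)=2\,\mathrm{Re}(ue^{-\pi i(\phi-1/3)})$ is at least $|u|$ when the phase of $u$ lies in $[\phi-\frac23,\phi]$. Hence
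$$
m(E')\le\lambda(z(\tau^{-1}E))+\lambda(z(\Phi G))=m(E)-\frac{2\sqrt3}{m(E)}\,\mathrm{Im}\bigl(z(G)\overline{z(E)}\bigr).
$$
The imaginary part is a non-negative integer multiple of $\sqrt3/2$, and it is positive for the canonical modification.
\end{proof}

\section{Moduli spaces and the symplectic form}

\subsection{Generic objects}

Instead of working with families we work with their geometric generic points. Fix a countable algebraically closed field $k\subset\bbC$ over which $Y$ and $X$ are defined. The group $\Gamma=\Aut(\bbC/k)$ acts on $\AA_Y$ and $\AA_X$. It preserves numerical classes and commutes with $\tau$, $\bbD$, $j^*$ and $\Phi$. It fixes the objects defined over $k$, so by Lemma \ref{lem_restriction}(3) it preserves $\PP$, and hence $\PP_X$. Put $\Gamma_E=\{g\in\Gamma: gE\simeq E\}$.

A derivation $\partial\in\Der_k(\bbC)$ gives a homomorphism $\bbC\to\bbC[\varepsilon]/(\varepsilon^2)$, $a\mapsto a+\varepsilon\partial a$. Base change along it defines a first order deformation of any object $E$, with class $\kappa_\partial(E)\in\Ext^1(E,E)$. These classes are linear in $\partial$. They commute with all morphisms and with Fourier--Mukai functors defined over $k$. Pulling back the Kuznetsov--Markushevich form, we get a bilinear form on $\Der_k(\bbC)$:
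$$
\omega_E(\partial,\partial')=\Tr\bigl(\mathrm{At}_E\circ\kappa_\partial(E)\circ\kappa_{\partial'}(E)\bigr)\in H^3(Y,\Omega_Y)=\bbC .
$$
The three factors are components of the Atiyah class of $E$ relative to $k$. So $\omega_E$ is, up to a constant, a component of $\mathrm{ch}_3(E)\in H^3(Y,\Omega^3_{Y/k})$. It is therefore additive in triangles. It vanishes for line bundles and skyscraper sheaves, and hence for $P_y$.

For $E\in\AA_Y$ the Kuznetsov--Markushevich form on $\Ext^1(E,E)$ is the Serre duality pairing of $\AA_Y$, so it is non-degenerate \cite[\S4]{KM}. Consequently
$$
\rk\omega_E\le\ext^1(E,E),
$$
with equality if and only if every element of $\Ext^1(E,E)$ has the form $\kappa_\partial(E)$. In this case we call $E$ {\it generic}. We say that $E$ {\it represents} a variety $M$ defined over $k$ if $E$ is generic and $\Gamma_E=\Aut(\bbC/K)$ for a subfield $K\subset\bbC$ that is $k$-isomorphic to $k(M)$. Since $K$ is the fixed field of $\Gamma_E$, the object determines the birational type of $M$.

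Let $\Spl$ be the algebraic space of objects of $\AA_Y$ with $\End=\bbC$ and $\Ext^{<0}=0$. It is defined over $k$, and it is smooth \cite[\S31]{BLMNPS}. A point $E\in\Spl(\bbC)$ is generic exactly when it lies over the generic point of a component of $\Spl_k$, and then it represents this component. In particular every $M_\sigma(v)$ has a birational model that is represented by some object.

The following is the equality case of Mukai's lemma \cite{Mu}.

\begin{lemma}\label{lem_mukai}
Let $A\to E\to B$ be a triangle in $\AA_Y$ with $\Hom(A,B)=0$ and $E$ generic. Then $A$ and $B$ are generic, $\ext^1(E,E)=\ext^1(A,A)+\ext^1(B,B)$, and $\Gamma_A\cap\Gamma_B\subset\Gamma_E$.
\end{lemma}
\begin{proof}
Let $R$ be the fibre of $\RHom(E,E)\to\RHom(A,B)$. Then $H^1(R)$ injects into $\Ext^1(E,E)$. Since $\Ext^2(B,A)=\Hom(A,B)^*=0$, there is an exact sequence
$$
\End A\oplus\End B\to\Ext^1(B,A)\to H^1(R)\to\Ext^1(A,A)\oplus\Ext^1(B,B)\to0 .
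$$
It follows that
$$
\rk\omega_E\le\rk\omega_A+\rk\omega_B\le\ext^1(A,A)+\ext^1(B,B)\le h^1(R)\le\ext^1(E,E).
$$
All these are equalities. This proves the first two claims and shows that the first arrow of the sequence is surjective. That arrow is the differential of the action of $\Aut A\times\Aut B$ at the extension class of $E$, so this class has an open orbit. If $g\in\Gamma_A\cap\Gamma_B$, then $gE$ is also a generic extension of $B$ by $A$. A vector space contains at most one open orbit, so $gE\simeq E$.
\end{proof}

The next statement is analogous to the analysis of totally semistable walls in \cite{BM}.

\begin{prop}\label{prop_factors}
Let $E$ represent a variety $M$ whose smooth projective models have $h^{2,0}=1$. Then $M$ is represented by a semistable object $A$ with $m(A)\le m(E)$, such that one of the following holds:

(1) $A$ is stable;

(2) $A$ is a direct sum of $n\ge2$ stable objects, each representing the same surface $T$, and $M$ is birational to $\Sym^nT$.
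\end{prop}
\begin{proof}
Choose a stable subobject $B$ of the first Harder--Narasimhan factor of $E$. Let $A_1$ be the largest subobject of this factor all of whose stable factors lie in the orbit $\Gamma B$. The triangle $A_1\to E\to E_1$ has $\Hom(A_1,E_1)=0$ and is preserved by $\Gamma_E$. We repeat this with $E_1$, and so on. By Lemma \ref{lem_mukai} we obtain a filtration of $E$ with generic semistable factors $A_i$, such that
$$
\Gamma_E=\bigcap\Gamma_{A_i},\qquad \ext^1(E,E)=\sum\ext^1(A_i,A_i),\qquad m(E)=\sum m(A_i).
$$

Let $A$ be one of the $A_i$. Suppose that it has $p$ stable factors, and let $w$ be their common class.

If $w^2=-2$, then $\chi(B,gB)=2$ for a stable factor $B$ and any $g\in\Gamma$. So $gB\simeq B$, $A\simeq B^{\oplus p}$ and $\Gamma_A=\Gamma$.

If $w^2\ge2$, then $p^2w^2+2\le\ext^1(A,A)=\rk\omega_A\le p(w^2+2)$, which forces $p=1$.

If $w^2=0$, there are no extensions between non-isomorphic stable factors, so $A$ is the direct sum of its isotypic parts. Each part $A'$ is generic, and $2\dim\End A'=\ext^1(A',A')=\rk\omega_{A'}\le2$. Thus $A'$ is stable, and $A$ is a sum of pairwise non-isomorphic conjugate stable objects.

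Let $B_1,\dots,B_l$ be the non-rigid stable factors of $E$. The form $\omega_E=\sum\omega_{B_s}$ has rank $\sum\ext^1(B_s,B_s)$, so the map $\Der_k(\bbC)\to\bigoplus\Ext^1(B_s,B_s)$ is onto. Hence $(B_1,\dots,B_l)$ lies over the generic point of a product of components of $\Spl_k$. It follows that $\Gamma_E$ is the stabilizer of a geometric generic point of $\prod\Sym^{n_i}N_i$. Here the product runs over the non-rigid $A_i$, the number of summands of $A_i$ is $n_i$, and $N_i$ is the component containing them. So $M$ is birational to this product.

The Kuznetsov--Markushevich form on $N_i$ is induced by an algebraic cycle, namely $\mathrm{ch}_3$ of a quasi-universal family over an open subset. It therefore extends to a smooth projective model. Thus each factor of the product contributes to $h^{2,0}$, and there is exactly one factor.
\end{proof}

\subsection{Modifications of generic objects}

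\begin{prop}\label{prop_modification}
Let $E$ be stable and generic with $\Ext^1(E,E)\ne0$, and suppose that $j^*E$ is not semistable. Then the canonical modification $E'$ is generic, $\omega_{E'}=\omega_E$ and $\Gamma_{E'}=\Gamma_E$.
\end{prop}
\begin{proof}
{\it Step 1.} Comparing phases gives $\Ext^2(Q,Q)=\Hom(Q,\tau Q[-1])^*=0$. Since $\kappa_\partial(\Phi Q)=\Phi(\kappa_\partial(Q))$, we get $\omega_{\Phi Q}=0$; this is the mechanism behind the Lagrangian subvarieties of \cite{SS}. Hence $\omega_{E'}=\omega_E$. The construction is canonical, so $\Gamma_E\subset\Gamma_{E'}$.

{\it Step 2.} Fix $g\in\Gamma$, and denote the conjugates of $E,G,Q,E'$ by $E_g,G_g,Q_g,E'_g$. Let $R$ be the fibre of the map
$$
\RHom(Q,Q_g)\to\RHom(E,E'_g[1])
$$
that applies $\Phi$ and then composes with $E\to\Phi Q$ and $\Phi Q_g\to E'_g[1]$. This map factors through each of the complexes
\begin{align*}
\RHom(E,\Phi Q_g)&\simeq\RHom(j^*E,Q_g),\\
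\RHom(\Phi Q,E'_g[1])&\simeq\RHom(\tau^{-1}Q,j^*E'_g),
\end{align*}
where the second isomorphism is (\ref{eqn_adj}). The composition $j^*E\to j^*\Phi Q\to Q$ and (\ref{eqn_triangles}) give a triangle $\tau^{-1}Q\to j^*E'\to G$, whose first arrow corresponds under (\ref{eqn_adj}) to $\Phi Q\to E'[1]$. So the octahedral axiom, applied to the two factorizations, gives triangles
\begin{align*}
R&\to\RHom(E,E_g)\to\RHom(G,Q_g),\\
R&\to\RHom(E',E'_g)\to\RHom(\tau^{-1}Q,G_g).
\end{align*}

By Serre duality in $\AA_X$ we have $\Ext^i(\tau^{-1}Q,G_g)=\Ext^{1-i}(G_g,Q)^*$, and this vanishes for $i\ge1$. Hence $H^i(R)\to\Ext^i(E',E'_g)$ is surjective for $i=1$ and bijective for $i\ge2$. By Lemma \ref{lem_mass} the objects $E'$ and $E'_g$ lie in one heart, so $H^3(R)=0$. Comparing phases, we also see that $\Ext^i(G,Q_g)=0$ for $i\ne1,2$. The first triangle now gives an exact sequence
\begin{multline*}
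0\to H^1(R)\to\Ext^1(E,E_g)\stackrel{\alpha}{\to}\Ext^1(G,Q_g)\\
\to\Ext^2(E',E'_g)\to\Ext^2(E,E_g)\stackrel{\beta}{\to}\Ext^2(G,Q_g)\to0 .
\end{multline*}

{\it Step 3.} Take $g=1$. Then $\ext^1(E',E')\le h^1(R)\le\ext^1(E,E)=\rk\omega_{E'}$, so $E'$ is generic. The space $\Ext^1(E,E)$ consists of the classes $\kappa_\partial(E)$, and their products span $\Ext^2(E,E)=\bbC$. These classes commute with the maps in (\ref{eqn_GQ}), so $\alpha=\beta=0$. It follows that
$$
\ext^2(E',E')=1-\chi(G,Q).
$$
Now take $g\notin\Gamma_E$. Then $\Ext^2(E,E_g)=\Hom(E_g,E)^*=0$ by stability, and the sequence gives
$$
\ext^2(E',E'_g)\le\ext^1(G,Q_g)=-\chi(G,Q).
$$
Hence $E'_g\not\simeq E'$, which proves that $\Gamma_{E'}\subset\Gamma_E$.
\end{proof}

\subsection{Birational models}

\begin{thm}\label{thm_main}
The variety $M_\sigma(v)$ is birational to an irreducible component $\MM$ of a moduli space of Gieseker semistable sheaves on $Y$. The general point of $\MM$ is a reflexive sheaf in $\AA_Y$, and the symplectic form corresponds, up to a scalar, to the Kuznetsov--Markushevich form.

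The general sheaf is slope-stable, except possibly when $\AA_Y\simeq\Db(T)$ for a K3 surface $T$ and $M_\sigma(v)$ is birational to $T^{[n]}$ with $2\le n\le n_0(Y)$, where $n_0(Y)$ depends only on $Y$. In that case it is slope-stable or a direct sum of $n$ slope-stable sheaves.
\end{thm}
\begin{proof}
There are finitely many K3 surfaces $T$ with $\Db(T)\simeq\AA_Y$ \cite[Chapter 16]{Hu}. For each of them fix an equivalence and a very ample class $h$, and take $k$ so large that these data are defined over $k$.

Put $M=M_\sigma(v)$. The square of the mass of a semistable object is an integer. So by Proposition \ref{prop_factors} there is an object $E$ of least mass among all objects representing $M$, and we can take it to be of type (1) or (2).

{\it Step 1.} Suppose that $E$ is stable. The functors $\tau$, $[1]$ and $\bbD$ preserve stability, mass and the property of representing $M$. So we may assume that the phase of $E$ lies in $[0,\frac16]$. If $j^*E$ were not semistable, the canonical modification would represent $M$ by Proposition \ref{prop_modification}, and it would have smaller mass by Lemma \ref{lem_mass}. So $j^*E$ is semistable. Also $E\not\simeq P_y$, because $\omega_E\ne0$. By Proposition \ref{prop_sheaf}, $E$ is a slope-stable reflexive sheaf.

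This property is open, and so is the property of lying in $\AA_Y$. Hence the Gieseker moduli space and $\Spl$ agree near $E$, and the component $\MM$ through $E$ is birational to $M$. The Kuznetsov--Markushevich form is non-zero and extends to a smooth projective model. As $h^{2,0}=1$, it is proportional to the symplectic form.

{\it Step 2.} Suppose that $E$ is of type (2). Then $m(E)\ge n$, and $M$ is birational to $T^{[n]}$, where we take $T$ smooth, projective and minimal. The invariants of $M$ show that $T$ has Kodaira dimension zero, $q=0$ and $p_g=1$, so $T$ is a K3 surface.

An object representing $T$ cannot be of type (2). So Step 1 applies to $T$ and gives a two-dimensional component $\MM_1$ birational to $T$. Distinct general points $B,B'\in\MM_1$ are slope-stable sheaves in $\AA_Y$ with $\chi(B,B')=0$. By stability and Serre duality in $\AA_Y$, we have $\Ext^i(B,B')=0$ for all $i$. Therefore every small deformation of a sum of $n$ such distinct sheaves is again such a sum. Thus $\Sym^n\MM_1$ maps birationally onto a component $\MM$ of a Gieseker moduli space. The Kuznetsov--Markushevich form on it is the sum of the forms of the summands, as required.

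{\it Step 3.} We show that $\AA_Y\simeq\Db(T)$ in the situation of Step 2. The class $v$ is primitive. Indeed, a manifold of type OG10 has $b_2=24$, and a singular factorial terminal irreducible symplectic variety is not birational to a smooth one \cite[\S6]{BL}.

So $H^2(M,\bbZ)$ is the orthogonal complement of $v$ in the Mukai lattice of $\AA_Y$ \cite[Theorem 29.2]{BLMNPS}. Hence the transcendental lattices of $\AA_Y$ and $T$ are Hodge isometric. The isometry extends to the Mukai lattices by Nikulin's theorem \cite[Chapter 14]{Hu}. In particular the numerical lattice of $\AA_Y$ contains a hyperbolic plane, so $\AA_Y$ is the derived category of a K3 surface \cite[Corollary 29.7]{BLMNPS}. The derived Torelli theorem gives $\AA_Y\simeq\Db(T)$.

{\it Step 4.} It remains to bound $n$. We identify $\Db(T)$ with $\AA_Y$. The structure sheaf of the diagonal of $T$ is a direct summand of an iterated extension of shifts of the sheaves $\OO(ah)\boxtimes\OO(bh)$ with $0\le a,b\le2$. Mass is additive in direct sums and subadditive in triangles \cite[Proposition 3.3]{Ik}. So there is a constant $C$ such that
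$$
m(F)\le C\sum_{a=0}^2\dim H^*(T,F(ah))\qquad\text{for all }F\in\Db(T).
$$
Let $\xi$ be a geometric generic point of $T^{[n]}$, and put $l=\lceil\sqrt{2n/h^2}\,\rceil$. The sheaf $F=I_\xi(lh)$ represents $M$. General points impose independent conditions on a linear system, so
$$
\dim H^*(T,F(ah))=\bigl|\tfrac12(l+a)^2h^2+2-n\bigr|=O(\sqrt n).
$$
Therefore $n\le m(E)\le m(F)\le C'\sqrt n$, where $C'$ depends only on $Y$.
\end{proof}

\section{Vector bundles with class in $A_2$}

For classes in $A_2$ the mass is already as small as the dimension allows, so no modification can occur. Put $f(x)=\frac23x^2+2$.

\begin{lemma}\label{lem_rank}
For a non-zero $B\in\AA_Y$ we have $\rk\omega_B\le f(m(B))$. The inequality is strict unless $B$ is stable.
\end{lemma}
\begin{proof}
For stable $B$ this follows from (\ref{eqn_square}). If moreover $m(B)=1$, then $\rk\omega_B\le2$. In general we add the stable factors one at a time. Every mass is either $1$ or at least $\sqrt3$. If $ab\ge\sqrt3$, then $f(a+b)-f(a)-f(b)=\frac43ab-2>0$. If $a=b=1$, we use $2+2<f(2)$.
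\end{proof}

Below, very general means that the numerical lattice of $\AA_Y$ equals $A_2$.

\begin{thm}\label{thm_A2}
Let $r>0$ be divisible by $3$, let $c$ be an integer with $-\frac12\le c/r\le-\frac13$, and let $v\in A_2$ have rank $r$ and first Chern class $cH$. The Gieseker moduli space of class $v$ has a component $\MM_v$ of dimension $2+\frac23(r^2+3rc+3c^2)$ whose general point is a slope-stable sheaf in $\AA_Y$, locally free if $r>3$. If $v$ is primitive or $Y$ is very general, then $\MM_v$ is birational to $M_\sigma(v)$ for a suitable $v$-generic $\sigma$.
\end{thm}
\begin{proof}
Put $\phi=\phi_{c/r}\in[0,\frac16]$ and $m=|z(v)|$.

{\it Step 1.} We find a semistable point of $\Spl$ of class $v$. By Lemma \ref{lem_functors} the functor $\Phi$ maps the numerical lattice of $\AA_X$ onto $A_2$. Write $v=p\,\Phi(u)$ with $u$ primitive and $p\ge1$. Stable objects of class $u$ exist by \cite[Theorem 1.1]{LLPZ}. They have $\Ext^2=0$ and $\chi(u,u)<0$, so there are infinitely many of them. Successive non-split extensions of $p$ distinct ones give an object $F\in\PP_X(\phi-\frac16)$ of class $pu$ with $\End F=\bbC$. Then $\Phi F\in\PP(\phi)$. Since $\tau^{-1}F[1]$ has larger phase than $F$, the triangle (\ref{eqn_triangles}) gives $\End\Phi F=\Hom(j^*\Phi F,F)=\bbC$.

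{\it Step 2.} Let $E$ be a generic object in the component of $\Spl$ containing $\Phi F$. It is semistable by openness, and $\rk\omega_E=v^2+2=f(m)$. By Lemma \ref{lem_rank} it is stable. If $j^*E$ were not semistable, the canonical modification would have the same form and smaller mass, contradicting Lemma \ref{lem_rank}. By Proposition \ref{prop_sheaf}, $E$ is a slope-stable reflexive sheaf. Let $\MM_v$ be the component through $E$.

{\it Step 3.} Suppose that $r>3$, so that $m^2>3$, and that $E$ is not locally free at a point $y$. The pencils of hyperplanes defined over $k$ are Zariski dense among all pencils, so one of them has a smooth member $X'\ni y$. It is defined over an algebraically closed field $k'\supset k$ of transcendence degree at most one, and $\Der_{k'}(\bbC)$ has codimension at most one in $\Der_k(\bbC)$.

Assume that $E|_{X'}$ is not semistable, and let $E'$ be the canonical modification along $X'$. By Step 1 of Proposition \ref{prop_modification}, the forms $\omega_{E'}$ and $\omega_E$ agree on $\Der_{k'}(\bbC)$. Lemmas \ref{lem_mass} and \ref{lem_rank} give
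$$
f(m)-2\le\rk\omega_{E'}\le f(m-3/m)=f(m)-4+6/m^2 ,
$$
which contradicts $m^2>3$. So $E|_{X'}\in\PP_{X'}(\phi)$. It is not locally free, so $\phi=\frac16$ by Proposition \ref{prop_threefold}.

Consider the sheaf $G=\ker(\OO_{X'}^4\to I_y(1))$ studied in \cite{BBF}. It lies in $\AA_{X'}$. It is a saturated subsheaf of $\OO_{X'}^4$ with $c=-1$ and no sections, so it is slope-stable of slope $-\frac13$. We have
$$
\Hom(G,E|_{X'})=\Ext^2(\OO_y,E|_{X'})=\Ext^1(E|_{X'},\OO_y)^*\ne0 .
$$
Thus $G$ is a subobject of $E|_{X'}$ in $\PP_{X'}(\frac16)$, and it defines a modification $E'$ with $m(E')\le m$. The object $\Phi G$ is built from line bundles and $\OO_y$, so $\omega_{\Phi G}=0$. The second triangle in (\ref{eqn_modification}) gives $\rk\omega_{E'}=\rk\omega_{\tau^{-1}E}=f(m)$. By Lemma \ref{lem_rank}, $E'$ is stable and $|z(E')|=m$. On the other hand $z(E)=\frac r3z(G)$, so
$$
|z(E')|=\bigl|1+(\tfrac r3-1)e^{-2\pi i/3}\bigr|\cdot|z(G)|<\tfrac r3|z(G)|=m .
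$$
This contradiction shows that $E$ is locally free.

{\it Step 4.} If $Y$ is very general, all numerical stability conditions on $\AA_Y$ have the same stable objects \cite[Corollary 3.9]{FP}. So $\MM_v$ is birational to $M_\sigma(v)$.

Now let $Y$ be arbitrary and $v$ primitive. Take a family of smooth cubic fourfolds with smooth hyperplane sections over a smooth pointed curve $(C,0)$, with central fibre $(Y,X)$ and with some fibre very general. After a finite base change there is a smooth proper relative moduli space $\NN\to C$ whose fibres are of the form $M_\sigma(v)$, and the relative space $\Spl$ of class $v$ is smooth over $C$ \cite[Theorems 29.4 and 31.1]{BLMNPS}. Let $\NN'$ be an irreducible neighbourhood of $E$ in the latter, consisting of sheaves with slope-semistable restriction to the hyperplane section.

On a very general fibre these sheaves are stable, by Proposition \ref{prop_threefold} and Lemma \ref{lem_restriction}(2). So we get a birational map $\NN'\dashrightarrow\NN$ over $C$ that preserves the relative Kuznetsov--Markushevich forms. By properness it is defined at a general point of $\NN'_0$. It is \'etale there, because the forms are non-degenerate on the fibres. An \'etale birational morphism is an open embedding, so $\MM_v$ is birational to $\NN_0$.
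\end{proof}

\appendix

\section{Semistable objects on a cubic threefold}\label{appendix}

Let $X$ be a smooth cubic threefold. For $F\in\Db(X)$ put
$$
e(F)=\chi(F)-\chi(F(-1))=r+\tfrac32c+H\cdot\mathrm{ch}_2(F).
$$
This vanishes on $\AA_X$. If $r\ne0$, put $p(F)=(c/r,e/r)$. Let $\Coh^b$ be the tilt of $\Coh X$ generated by the sheaves with all slopes $>b$ and the shifts by $[1]$ of the sheaves with all slopes $\le b$. On $\Coh^b$ consider the slope function
$$
\nu_{b,t}=\frac{e-tr}{c-br},
$$
equal to $+\infty$ when $c=br$. For $(b,t)$ in the region $U=\{y>1+\frac32x(x+1)\}$ this is tilt stability \cite{BMT,BMS}. The Bogomolov inequality $\Delta\ge0$ says that $p(F)\notin U$ for semistable $F$.

The heart of the stability condition of \cite{BLMS} is the intersection of $\AA_X$ with the tilt of $\Coh^{-1/2}$ at $\nu_{-1/2,t}=0$, for $t$ slightly larger than $\frac58$. Its central charge differs from $-iz$ by positive rescalings of the real and imaginary parts. We normalize $\PP_X$ so that the central charge is $z$ and this heart is $\PP_X(\frac12,\frac32]$.

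Put $\gamma(x)=\max(0,1+3x,-2-3x)$. This function is convex, and its graph contains $p(\OO_X(a))$ for $-2\le a\le1$. The proof of the next lemma follows the method of Li \cite{Li}.

\begin{lemma}\label{lem_BG}
A torsion-free slope-semistable sheaf on $X$ of slope $\mu\in[-2,1]$ satisfies $e\le r\gamma(\mu)$.
\end{lemma}
\begin{proof}
For $\mu\notin(-1,0)$ this follows from the Bogomolov inequality. Consider the convex set $\Omega=\{-1<x<0,\ y>\gamma(x)\}$. Call an object $F$ bad if $p(F)\in\Omega$ and $F$ is $\nu_q$-semistable of finite slope for some $q\in U\cap\Omega$. If the lemma fails, it fails for a slope-stable sheaf, and this sheaf is bad by \cite[Lemma 2.7]{BMS}. Choose a bad object $F$ with the smallest discriminant.

Then $F$ remains semistable for all $q\in U\cap\Omega$ on the same side of the vertical line through $p(F)$. Indeed, at a wall the stable factors have smaller discriminant \cite[Corollary 3.10]{BMS}. The ratio $r/(c-br)$ for $F$ is a weighted mean of these ratios for the factors. So some factor has its point $p$ on the segment from $q$ to $p(F)$, and this factor would be bad.

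Let $t\to\infty$. By \cite[Lemma 2.7]{BMS}, either $F$ is a slope-semistable sheaf, or $\HH^{-1}(F)$ is one and $\dim\HH^0(F)\le1$. The reflexive hull $N$ of a suitable slope-stable factor has $p(N)\in\Omega$ and $\Delta(N)\le\Delta(F)$. For $t\gg0$ the sheaf $N$ is semistable if $b<\mu(N)$, and by duality \cite[Proposition 5.1.3]{BMT} the object $N[1]$ is semistable if $b>\mu(N)$. Both are bad with the smallest discriminant. So they are semistable on the whole left and right parts of $U\cap\Omega$ respectively.

Write $p(N)=(x,y)$ and take $q=(b,1)$ with $-1<b<0$. As $b\to0$, the slope of $\OO_X(1)$ tends to $3$ and that of $N[1]$ to $(y-1)/x<3$. Hence $H^1(N(-1))=0$. As $b\to-1$, the slope of $\OO_X(-2)[1]$ tends to $-3$ and that of $N$ to $(y-1)/(x+1)>-3$. Hence $H^2(N)=0$ by Serre duality. Slope stability gives $H^0(N)=H^3(N(-1))=0$. Therefore $e(N)=\chi(N)-\chi(N(-1))\le0$, which contradicts $p(N)\in\Omega$.
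\end{proof}

\begin{prop}\label{prop_threefold}
Let $-\frac23<\mu\le-\frac13$.

(1) The non-zero objects of $\PP_X(\phi_\mu)$ are exactly the torsion-free slope-semistable sheaves of slope $\mu$ that lie in $\AA_X$.

(2) These sheaves are reflexive, and they are locally free if $\mu\ne-\frac13$.

(3) A saturated subsheaf of slope $\mu$ of such a sheaf lies in $\AA_X$, and so does the quotient.
\end{prop}
\begin{proof}
Fix a rational $b\in[-\frac23,-\frac13]$ and put $\nu=\nu_{b,0}$. By Lemma \ref{lem_BG}, an object of $\Coh^b$ with $c=br$ has $e\ge0$. The category $\Coh^b$ is noetherian and $c-br$ takes discrete values. So $\nu$ has Harder--Narasimhan filtrations, as in \cite[Lemma 3.2.4]{BMT}. Let $(\TT,\FF)$ be the torsion pair given by $\nu>0$ and $\nu\le0$. Then $e\ge0$ on $\TT$ and $e\le0$ on $\FF$.

{\it Step 1.} The objects $\OO_X$ and $\OO_X(1)$ are $\nu$-semistable of positive slope, and $\OO_X(-1)[1]$ and $\OO_X(-2)[1]$ are $\nu$-semistable of negative slope. Indeed, for $a=0,1$ a non-zero subobject of $\OO_X(a)$ is a torsion-free sheaf with slopes in $(b,a]$. For $a=-1,-2$ a quotient of $\OO_X(a)[1]$ is the shift of a torsion-free sheaf with slopes in $[a,b]$, and objects with $c=br$ have no non-zero maps to $\OO_X(a)[1]$. By Lemma \ref{lem_BG} and the convexity of $\gamma$, the slope-semistable factors of these sheaves lie on or below the segment from $(b,0)$ to $p(\OO_X(a))$. This is the required inequality.

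In particular, if $N\in\FF$ and $e(N)=0$, then all factors of $N$ have $\nu=0$, and
\begin{equation}\label{eqn_H2}
H^2(N(-a))=\Hom(N,\OO_X(a-2)[1])^*=0\qquad\text{for }a=0,1.
\end{equation}

{\it Step 2.} We show that $\HH_b=\Coh^b\cap\AA_X$ is the heart of a bounded t-structure on $\AA_X$. The heart $\BB=\langle\FF[1],\TT\rangle$ contains $\OO_X(a)$ and $\OO_X(a-2)[2]$ for $a=0,1$. So for $B\in\BB$ the groups $H^i(B(-a))$ vanish unless $i=0,1$. As in \cite[\S4]{BLMS}, it follows that the $\BB$-cohomology objects of any $F\in\AA_X$ lie in $\AA_X$.

Let $B$ be one of them, and write $N[1]\to B\to T$ with $N\in\FF$ and $T\in\TT$. Then $0\le e(T)=e(N)\le0$. By (\ref{eqn_H2}) and the long exact cohomology sequence, both $N$ and $T$ lie in $\AA_X$. The $\Coh^b$-cohomology objects of $F$ are extensions of such objects, which proves the claim.

{\it Step 3.} We show that $\HH_b=\PP_X(\phi_b,\phi_b+1]$. A non-zero sheaf of dimension at most one does not lie in $\AA_X$. So $z$ sends the non-zero objects of $\HH_b$ to the half-plane of phases $(\phi_b,\phi_b+1]$.

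Suppose that $z$ sends a tilt of $\PP_X(\theta,\theta+1]$ to the half-plane $(\theta',\theta'+1]$, where $\theta<\theta'<\theta+1$. Then non-zero torsion objects have phase $>\theta'$, and non-zero torsion-free objects have phase $\le\theta'$. These classes are closed under quotients and subobjects respectively, so the tilt is $\PP_X(\theta',\theta'+1]$. Now $\HH_{-1/2}[1]$ is a tilt of $\PP_X(\frac12,\frac32]$, and every $\HH_b$ is a tilt of $\HH_{-1/2}$ up to a shift. The claim follows.

{\it Step 4.} We prove the three statements, where $\mu$ may be assumed rational. If $F\in\PP_X(\phi_\mu)$, then $F\in\Coh^{-2/3}$ and $F[1]\in\Coh^\mu$. So $F$ is a torsion-free sheaf with all slopes $\le\mu$, and it is slope-semistable. Conversely, for such a sheaf $F[1]$ lies in $\HH_\mu$ and has the largest possible phase. This proves (1).

Let $N$ be the reflexive hull of $F$. Since $e(N)\le0=e(F)$, the quotient $N/F$ has finite length. It vanishes because $H^0(N)=H^1(F)=0$. By the uniqueness of Serre-invariant stability conditions, $\bbD F$ is semistable of phase $-\phi_\mu$ modulo $2$. If $\mu\ne-\frac13$, it is a shifted sheaf by (1), so $F$ is locally free. This proves (2).

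Finally let $G\subset F$ be saturated of slope $\mu$, with quotient $Q$. Both are slope-semistable, so $e(G)=e(Q)=0$ by Lemma \ref{lem_BG}. For $a=0,1$ the groups $H^0(G(-a))$, $H^3(G(-a))$ and $H^1(G(-a))=H^0(Q(-a))$ vanish by slope semistability. Take $b=-\frac23$. The non-zero subobjects of $G$ in $\Coh^b$ are torsion-free sheaves with slopes in $(b,\mu]$, so they have $e\le0$. Thus $G\in\FF$, and (\ref{eqn_H2}) gives $G\in\AA_X$. This proves (3).
\end{proof}

\end{document}
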